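\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\px}{px}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

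\begin{document}

\title[The complexity inequality for pairs of modules]
{The exact range of the complexity inequality for pairs of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D07, 13D02, 13H10}
\keywords{Complexity, plexity, singular locus, Gorenstein ring, difference equation}

\begin{abstract}
Dao and Veliche asked whether $\cx_R(M,N)\le\min\{\cx_R(M),\px_R(N)\}$
for all finitely generated modules over a local ring $R$, and proved
this for Cohen-Macaulay isolated singularities. We prove the inequality
for every local ring whose singular locus has dimension at most two,
and we show that it fails in dimension three. Over any field there is a
three-dimensional Gorenstein local ring with a module $M$ of finite
complexity and finite plexity such that $\cx_R(M,M)=\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(R,\fm,k)$ is a commutative noetherian local ring and
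modules are finitely generated. Avramov and Buchweitz \cite{AB} attach
to two $R$-modules $M$ and $N$ their \emph{complexity} $\cx_R(M,N)$,
the order of polynomial growth in $n$ of the minimal number of
generators of $\Ext^n_R(M,N)$. Its special cases $\cx_R(M)=\cx_R(M,k)$
and $\px_R(N)=\cx_R(k,N)$ record the growth of the Betti numbers of $M$
and of the Bass numbers of $N$. Over a complete intersection each of
these two numbers bounds $\cx_R(M,N)$; see \cite[Theorem II]{AB}. This
led Dao and Veliche \cite[Question 1.1]{DV} to pose the following

\begin{question}
\label{question}
Does the inequality
\[
\cx_R(M,N)\le\min\{\cx_R(M),\px_R(N)\}
\]
hold for every local ring $R$ and all $R$-modules $M$ and $N$?
\end{question}

They proved it when $R$ is Cohen-Macaulay and $M$ has finite projective
dimension locally on the punctured spectrum; see \cite[Theorem 4.1]{DV}.
In that situation a single power of $\fm$ kills all high Ext modules,
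so numbers of generators can be replaced by lengths. The same
annihilation condition underlies the later comparisons of complexities
by Dey, Ghosh and Saha \cite{DGS1} and by Dey, Ghosh and Samanta
\cite{DGS2}. To our knowledge the general question has remained open.

We answer it, and find the dimension at which the answer changes. The
inequality holds over an arbitrary local ring as soon as
\[
\pd_{R_\fp}M_\fp<\infty\quad\text{for all primes $\fp$ with }\dim R/\fp\ge3;
\]
see Theorem \ref{positive} and Corollary \ref{cor-pd}. In particular it
holds for all modules over rings of dimension at most two, reduced
rings of dimension at most three, and normal rings of dimension at most
four.

In dimension three the answer is negative, and no weaker bound takes
the place of the inequality. For every field $k$ we construct a
three-dimensional Gorenstein local $k$-algebra $R$ and a module $M$ with
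\[
\cx_R(M)=\px_R(M)\le 3\qquad\text{and}\qquad\cx_R(M,M)=\infty.
\]
One can even make the number of generators of $\Ext^n_R(M,M)$ exceed
any prescribed function of $n$ infinitely often; see Theorem
\ref{gorenstein}. The same happens over a Gorenstein domain of
dimension four, so the bound for reduced rings is sharp too; see
Theorem \ref{domain}. A second construction gives, over a
three-dimensional Cohen-Macaulay ring essentially of finite type over
any field, a module $M$ with all Betti numbers equal to $2$ and a
module $N$ such that $\Ext^n_R(M,N)$ needs more than $2^n$ generators
for every $n$; see Theorem \ref{constant}.

Our Gorenstein examples descend from those of Gasharov and Peeva
\cite{GP}, in which the $n$th differential of a resolution involves the
$n$th power of a unit. Jorgensen and \c{S}ega \cite{JS} used such
resolutions to produce irregular vanishing of Ext, and Lyle and Nasseh
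\cite{LN} recently took the unit to be $1+t\in k[[t]]$ to show that the
AB property does not localize. We extend this mechanism to arbitrary
linear systems of $q$-difference equations in several variables.

Section \ref{sec-prelim} fixes notation and collects some tools.
Section \ref{sec-positive} proves the inequality in the range stated
above. In Section \ref{sec-difference} we realize solutions of
difference equations in Ext modules, and in Section \ref{sec-gor} we
deduce the Gorenstein counterexamples. Section \ref{sec-constant}
contains the example with constant Betti numbers.

\section{Preliminaries}
\label{sec-prelim}

We write $\nu_R(-)$ for the minimal number of generators, $\ell_R(-)$
for length, and $\beta_n(M)$ and $\mu^n(M)$ for the ranks over $k$ of
$\Ext^n_R(M,k)$ and $\Ext^n_R(k,M)$. The set $\BN$ contains $0$.

\begin{definition}
The complexity $\cx(\{x_n\})$ of a sequence of non-negative integers is
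the least $b\in\BN$ with $x_n=O(n^{b-1})$, or $\infty$ if there is no
such $b$. One sets $\cx_R(M,N)=\cx(\{\nu_R(\Ext^n_R(M,N))\})$.

We write $x_n\preceq y_n$ if there are constants $C$ and $s$ such that
\[
x_n\le C\sum_{|j-n|\le s}y_j\quad\text{for all } n\gg0.
\]
This implies $\cx(\{x_n\})\le\cx(\{y_n\})$.
\end{definition}

\begin{chunk}
\label{duality}
\cite[Chapter V]{Ha} If $R$ is complete or Gorenstein, it has a
normalized dualizing complex. This gives an $R$-linear duality
$(-)^\dagger$ on the bounded derived category of finitely generated
modules, with $k^\dagger\cong k$. Hence
\[
\Ext^n_R(M,N)\cong\Ext^n_R(N^\dagger,M^\dagger).
\]
Taking $M=k$ shows that the $n$th term of the minimal free resolution
of $N^\dagger$ has rank $\mu^n(N)$. If $R$ is Gorenstein of dimension
$d$ and $N$ is maximal Cohen-Macaulay, this reads
$\mu^{n+d}(N)=\beta_n(\Hom_R(N,R))$.
\end{chunk}

\begin{chunk}
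\label{serre}
Let $a,b\in\fm$ and let $L$ be a module with $\ell_R(L/(a,b)L)<\infty$.
Let $\kappa_i(L)$ be the length of the Koszul homology $\HH_i(a,b;L)$.
By a theorem of Serre \cite[IV.A.3]{Se}, the alternating sum of these
lengths is either a multiplicity or zero. In particular,
\[
\kappa_1(L)\le\kappa_0(L)+\kappa_2(L).
\]
\end{chunk}

The following standard computation supplies all the large numbers of
generators in our examples.

\begin{lemma}
\label{quadric}
Let $k$ be a field, and let $A$ be the localization or the completion
of $k[x,y,z,w]/(xw-yz)$ at $(x,y,z,w)$. For every $e\ge0$ the module
\[
\{(\xi,\eta)\in A^2\mid x^e\xi=y^e\eta\}
\]
is minimally generated by $e+1$ elements.
\end{lemma}

\begin{proof}
By flatness we may work over the graded ring. Embed it in
$k[\sigma_1,\sigma_2,\tau_1,\tau_2]$ by
$(x,y,z,w)=(\sigma_1\tau_1,\sigma_1\tau_2,\sigma_2\tau_1,\sigma_2\tau_2)$.
Its image is spanned by the monomials whose $\sigma$-degree equals
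their $\tau$-degree. The solutions of $x^e\xi=y^e\eta$ are the pairs
$(\tau_2^e\zeta,\tau_1^e\zeta)$, where in each monomial of $\zeta$ the
$\sigma$-degree exceeds the $\tau$-degree by $e$. The module of such
$\zeta$ is minimally generated by the $\sigma_1^i\sigma_2^{e-i}$ with
$0\le i\le e$.
\end{proof}

The next lemma is a simple case of the splitting for liftable modules
studied by Auslander, Ding and Solberg \cite{ADS}.

\begin{lemma}
\label{splitting}
Let $T$ be a local ring, $s$ a regular element of its maximal ideal,
and $S=T/sT$. Suppose there is an isomorphism $T/s^2T\cong S[s]/(s^2)$
that fixes $s$ and induces the identity on $S$. Let
$0\to M'\to S^b\to M\to0$ be exact, and set $L=\Ker(T^b\to M)$. Then
$L/sL\cong M\oplus M'$. For every $S$-module $N$ and all $n\ge1$,
\[
\Ext^{n+1}_T(M,N)\cong\Ext^n_S(M,N)\oplus\Ext^{n+1}_S(M,N).
\]
\end{lemma}

\begin{proof}
We have $s^2T^b\subseteq sL$. In $T^b/s^2T^b=S^b\oplus sS^b$ the images
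of $L$ and $sL$ are $M'\oplus sS^b$ and $sM'$, which proves the first
assertion. As $s$ is regular on $T$ and on $L$, the second follows from
$\Ext^{n+1}_T(M,N)\cong\Ext^n_T(L,N)\cong\Ext^n_S(L/sL,N)$.
\end{proof}

\section{Rings with singular locus of dimension at most two}
\label{sec-positive}

We first state the affirmative results. Their proofs follow three
auxiliary statements.

\begin{theorem}
\label{positive}
Let $R$ be a local ring and let $M$ and $N$ be $R$-modules. Suppose
that an ideal $I$ with $\dim R/I\le2$ annihilates $\Ext^n_R(M,N)$ for
all $n\gg0$. Then
\[
\nu_R(\Ext^n_R(M,N))\preceq\beta_n(M)\quad\text{and}\quad
\nu_R(\Ext^n_R(M,N))\preceq\mu^n(N).
\]
In particular, $\cx_R(M,N)\le\min\{\cx_R(M),\px_R(N)\}$.
\end{theorem}

\begin{corollary}
\label{cor-pd}
If $\pd_{R_\fp}M_\fp<\infty$ for all primes $\fp$ with
$\dim R/\fp\ge3$, then the conclusions of Theorem \ref{positive} hold
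for every $N$. They therefore hold for all $M$ and $N$ if $R_\fp$ is
regular whenever $\dim R/\fp\ge3$. This is so in each of the following
cases:
\begin{enumerate}[\rm\quad(1)]
\item $\dim R\le2$;
\item $R$ is reduced and $\dim R\le3$;
\item $R$ is normal and $\dim R\le4$.
\end{enumerate}
\end{corollary}

The first lemma is our substitute for additivity of length. It is a
version for modules of the classical fact that local rings of dimension
at most two are uniformly coherent; see \cite[Chapter 6]{Gl}.

\begin{lemma}
\label{kernel}
Let $a,b\in\fm$, and let $\varphi\colon L\to L'$ be a homomorphism of
modules that have finite length modulo $(a,b)$. In the notation of
\ref{serre},
\[
\nu_R(\Ker\varphi)\le2\kappa_0(L)+\kappa_2(L').
\]
\end{lemma}

\begin{proof}
Let $Z$ and $B$ be the kernel and the image of $\varphi$. The Koszul
homology sequence of $0\to Z\to L\to B\to0$ and \ref{serre} give
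\[
\nu_R(Z)\le\kappa_0(Z)\le\kappa_0(L)+\kappa_1(B)
\le\kappa_0(L)+\kappa_0(B)+\kappa_2(B).
\]
Now $\kappa_0(B)\le\kappa_0(L)$ because $B$ is a quotient of $L$, and
$\kappa_2(B)\le\kappa_2(L')$ because $B$ is a submodule of $L'$.
\end{proof}

The next argument is the one used in \cite[IV.A.3]{Se}.

\begin{lemma}
\label{truncation}
Let $K$ be the Koszul complex on $y_1,\dots,y_r\in R$, set
$J=(y_1,\dots,y_r)$, and let $L$ be a bounded complex of modules. There
are an integer $h$ and an exact subcomplex $W\subseteq L\otimes_RK$
such that $J^h$ annihilates $(L\otimes_RK)/W$.
\end{lemma}

\begin{proof}
For $h\ge r$ set $W=\bigoplus_{i,p}J^{h-p}L^i\otimes_RK_p$. This is a
subcomplex, and $J^h$ annihilates the quotient. Fix $i$, and view the
$y_j$ as elements of degree one of the Rees algebra
$\mathcal R=\bigoplus_nJ^n$. The $i$th row of $W$ is the component of
degree $h$ of their Koszul complex with coefficients in
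$\bigoplus_nJ^nL^i$. The homology of this Koszul complex is finitely
generated over $\mathcal R$ and annihilated by $\mathcal R_+$, so it
vanishes in large degrees. Thus for $h\gg0$ the finitely many rows of
$W$ are exact, and so is $W$.
\end{proof}

\begin{proposition}
\label{complexes}
Let $F$ be a complex of finitely generated free modules, $L$ a bounded
complex of modules, and $X=\Hom_R(F,L)$. If an ideal $I$ with
$\dim R/I\le2$ annihilates $\HH^n(X)$ for all $n\gg0$, then
$\nu_R(\HH^n(X))\preceq\rank F_n$.
\end{proposition}

\begin{proof}
We may assume $I\ne R$. The first step adapts the proof of
\cite[Lemma 4.4]{DV}, with a Koszul complex in place of a regular
sequence. Write $I=(x_1,\dots,x_r)$, set $y_j=x_j^{2^{j-1}}$, and let
$X_j$ be the tensor product of $X$ with the Koszul complex on
$y_1,\dots,y_j$. We claim that $I^{2^j}\HH^n(X_j)=0$ for $n\gg0$. This
holds for $j=0$. If it holds for $j-1$, then $y_j$ kills
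$\HH^n(X_{j-1})$ for $n\gg0$, so there are exact sequences
\[
0\to\HH^n(X_{j-1})\to\HH^n(X_j)\to\HH^{n+1}(X_{j-1})\to0
\qquad(n\gg0).
\]
They prove the claim for $j$. They also show that $\HH^n(X)$ is a
quotient of $\HH^{n-r}(X_r)$ for $n\gg0$.

Take $K$, $J$ and $W$ as in Lemma \ref{truncation}, and set
$L'=(L\otimes_RK)/W$ and $Y=\Hom_R(F,L')$. We have
$X_r\cong\Hom_R(F,L\otimes_RK)$. The complex $\Hom_R(F,W)$ is exact,
because $W$ is bounded and exact and each $F_n$ is free. Hence
$\HH(X_r)\cong\HH(Y)$.

Since $\dim R/J=\dim R/I\le2$, there are $a,b\in\fm$ such that
$J+(a,b)$ is $\fm$-primary. A power of $J$ kills $L'$, so Lemma
\ref{kernel} applies to the differentials of $Y$. It gives
\[
\nu_R(\HH^n(Y))\le2\kappa_0(Y^n)+\kappa_2(Y^{n+1})
=\sum_i\bigl(2\kappa_0(L'^{\,i})\rank F_{n-i}
+\kappa_2(L'^{\,i})\rank F_{n+1-i}\bigr).
\]
Only finitely many $L'^{\,i}$ are non-zero, and the assertion follows.
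\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Neither the hypothesis nor the numbers involved are affected by
completion, so assume that $R$ is complete. For the first estimate,
apply Proposition \ref{complexes} to the minimal free resolution of $M$
and $L=N$. For the second, apply it to the minimal free resolution of
$N^\dagger$ and a bounded complex $L$ representing $M^\dagger$, and use
\ref{duality}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-pd}]
Let $d=\dim R$ and let $L$ be a $d$th syzygy of $M$. Choose an exact
sequence $0\to L'\to G\to L\to0$ with $G$ free, and let $I$ be the
annihilator of its class in $\Ext^1_R(L,L')$. If $\dim R/\fp\ge3$, then
$L_\fp$ is free, so $I\not\subseteq\fp$. Thus $\dim R/I\le2$.
Multiplication on $L$ by an element of $I$ factors through $G$, so $I$
kills $\Ext^n_R(M,N)$ for $n>d$, and Theorem \ref{positive} applies.

In case (1) no prime has $\dim R/\fp\ge3$. In case (2) such a prime is
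minimal, and in case (3) it has height at most one. In both cases
$R_\fp$ is regular.
\end{proof}

\begin{remark}
The proof of Proposition \ref{complexes} works equally well for
$n\ll0$. Let $F$ be the minimal free resolution of a module $M$ as in
Corollary \ref{cor-pd}. The ideal $I$ above kills $\Tor_n^R(M,N)$ for
$n>d$, and $F\otimes_RN\cong\Hom_R(\Hom_R(F,R),N)$. Hence one also has
$\nu_R(\Tor^R_n(M,N))\preceq\beta_n(M)$ for every $N$.
\end{remark}

\section{Difference equations and Ext modules}
\label{sec-difference}

In this section $A$ is a Gorenstein local ring and $c\ge1$ is an
integer. Let $\eps_1,\dots,\eps_c$ be the standard basis of $\BZ^c$,
and set
\[
\Delta_n=\{\alpha\in\BN^c\mid\alpha_1+\dots+\alpha_c=n\}.
\]
Functions on $\Delta_n$ are extended by zero to vectors with a negative
coordinate. For $q\in(A^\times)^c$ and $\alpha\in\BZ^c$ we use the
multi-index notation $q^\alpha$.

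\begin{definition}
\label{operator}
A \emph{difference operator} $D$ in $c$ variables is given by indices
$i_l\in\{1,\dots,c\}$, vectors $q_l\in(A^\times)^c$ and $b\times a$
matrices $\Phi_l$ over $A$, for $1\le l\le r$. For each $n$ it defines
an $A$-linear map $D_n$ from functions $f\colon\Delta_n\to A^a$ to
functions $\Delta_{n+1}\to A^b$, by
\[
(D_nf)(\alpha)=\sum_{l=1}^r q_l^{\alpha-\eps_{i_l}}\,\Phi_l\,f(\alpha-\eps_{i_l}).
\]
The list of pairs $(i_l,q_l)$ is the \emph{shape} of $D$.
\end{definition}

\begin{theorem}
\label{realization}
For every difference operator $D$ in $c$ variables there are a
Gorenstein local ring $R$, finite and free over $A$ and depending only
on the shape of $D$, and a maximal Cohen-Macaulay $R$-module $L$ such
that $\cx_R(L)=\px_R(L)=c$ and
\[
\nu_R(\Ext^n_R(L,L))\ge\nu_A(\Ker D_n)\quad\text{for all } n\ge0.
\]
\end{theorem}

Before the proof we construct the ring and a family of resolutions over
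it. For $p\in(A^\times)^c$, let $p^{(i)}$ be the vector obtained by
changing the signs of the first $i$ coordinates of $p$.

\begin{chunk}
\label{ring}
\emph{The ring.}
Set $p_0=(1,\dots,1)$ and $p_l=q_l^{(i_l)}$ for $1\le l\le r$, and
write $p_l=(p_{l1},\dots,p_{lc})$. Consider the graded rings
\[
C_u=A[u_1,\dots,u_c]/(u_1^2,\dots,u_c^2),\qquad
C_v=A[v_1,\dots,v_c]/(v_1^2,\dots,v_c^2)
\]
and $B=C_u\otimes_AC_v$, with $A$ in degree zero and the variables in
degree one. Let $G$ be the free $B$-module on generators
$e_0,\dots,e_r$ of degree one. Let $K'\subseteq G$ be generated by all
the elements $(v_j-p_{lj}u_j)e_l$, and set $K=G/K'$. Form the trivial
extensions
\[
S=B\ltimes(K\oplus K')\qquad\text{and}\qquad R=S\ltimes\Hom_A(S,A),
\]
with the grading of $\Hom_A(S,A)$ shifted into degrees at least two.
(The summand $K'$ is needed only for Theorem \ref{domain}.) Then $R$ is
a graded local ring with $R_0=A$. The $A$-module $R_1$ is free on the
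$u_j$, $v_j$ and $e_l$, and in $R$ we have
\[
u_j^2=v_j^2=0\qquad\text{and}\qquad v_je_l=p_{lj}u_je_l.
\]

Let $C$ be $C_u$ or $C_v$. As the $p_{lj}$ are units, $K$ is a free
$C$-module on $e_0,\dots,e_r$. Since $B$ and $G$ are free over $C$, so
are $K'$ and $S$. Since $\Hom_A(C,A)\cong C$, the module $\Hom_A(S,A)$
is free over $C$ as well. Thus $R$ is free over $C_u$, over $C_v$, and
over $A$. Finally, $\Hom_A(R,A)\cong R$ as $R$-modules, so $R$ is
Gorenstein by \cite[3.3.7]{BH}.
\end{chunk}

\begin{chunk}
\label{resolutions}
\emph{The resolutions.}
Let $P_n$ be the free $R$-module on symbols $[\alpha]$ of internal
degree $n$, for $\alpha\in\Delta_n$. Put $[\alpha]=0$ if
$\alpha\notin\BN^c$. With
$\sigma_j(\alpha)=(-1)^{\alpha_1+\dots+\alpha_{j-1}}$, define
\[
\partial^u[\alpha]=\sum_j\sigma_j(\alpha)u_j[\alpha-\eps_j],\qquad
\partial^v[\alpha]=\sum_j\sigma_j(\alpha)v_j[\alpha-\eps_j].
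\]
The tensor product of the periodic resolutions of $A$ over the rings
$A[u_j]/(u_j^2)$ resolves $A$ over $C_u$, and $(P,\partial^u)$ is its
base change to $R$. Hence $(P,\partial^u)$ resolves
$U=R/(u_1,\dots,u_c)$. Likewise, $(P,\partial^v)$ resolves
$V=R/(v_1,\dots,v_c)$.

The module $U$ is free over $A$ and has complexity $c$. By freeness of
$R$ over $C_u$ we have $\Hom_R(U,R)\cong u_1\cdots u_cR\cong U$, so
$\px_R(U)=c$ by \ref{duality}. The same holds for $V$.
\end{chunk}

\begin{lemma}
\label{theta}
For $0\le l\le r$ and $1\le i\le c$ define
$\theta_{li}\colon P_n\to P_{n-1}$ by
\[
\theta_{li}[\alpha]=(p_l^{(i)})^{\alpha-\eps_i}\,e_l\,[\alpha-\eps_i].
\]
Let $\Theta$ be an $a\times b$ matrix of $A$-linear combinations of the
$\theta_{li}$. Then $P^a\oplus P^b$, with the differential
\[
\begin{pmatrix}\partial^u&\Theta\\0&\partial^v\end{pmatrix},
\]
is a graded minimal free resolution of a maximal Cohen-Macaulay module
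$M_\Theta$ with $\cx_R(M_\Theta)\le c$ and $\px_R(M_\Theta)\le c$.
\end{lemma}

\begin{proof}
Set $\rho=p_l^{(i)}$. The sign $\sigma_j(\alpha-\eps_i)$ equals
$\sigma_j(\alpha)$ for $j\le i$ and $-\sigma_j(\alpha)$ for $j>i$. In
both cases $\sigma_j(\alpha-\eps_i)\rho_j=-\sigma_j(\alpha)p_{lj}$.
Therefore
\[
(\partial^u\theta_{li}+\theta_{li}\partial^v)[\alpha]
=\sum_j\sigma_j(\alpha)\rho^{\alpha-\eps_i-\eps_j}
(v_j-p_{lj}u_j)e_l\,[\alpha-\eps_i-\eps_j]=0,
\]
and the matrix defines a complex. It is minimal, as its differential
has entries in $R_1$. It is an extension of $(P,\partial^v)^b$ by
$(P,\partial^u)^a$, so it resolves a module that fits in an exact
sequence $0\to U^a\to M_\Theta\to V^b\to0$. The remaining assertions
follow from \ref{resolutions}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
Let $M$ and $N$ be the modules that Lemma \ref{theta} associates,
respectively, to the $a\times b$ matrix and the $1\times r$ matrix
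\[
\sum_{l=1}^r\Phi_l^{\mathsf T}\theta_{l,i_l}
\qquad\text{and}\qquad
\bigl(\theta_{l,i_l}-\theta_{0,i_l}\bigr)_{1\le l\le r}.
\]
Thus $N$ has generators $\omega_0,\dots,\omega_r$ of degree zero, and
its defining relations are
\[
u_j\omega_0=0,\qquad v_j\omega_l=0\ \ (j\ne i_l),\qquad
v_{i_l}\omega_l=(e_0-e_l)\omega_0,
\]
where $1\le j\le c$ and $1\le l\le r$. The component $N_0$ is free over
$A$ on the $\omega_m$. The component $N_1$ is free over $A$ on the
products of the $\omega_m$ with the basis elements of $R_1$, omitting
the products on the left-hand sides of these relations.

Let $F$ be the resolution of $M$. The module $\Hom_R(F_n,N)$ lives in
degrees at least $-n$. Hence so does $E=\Ext^n_R(M,N)$, and $E_{-n}$ is
the module of cocycles of degree $-n$, there being no coboundaries in
that degree. We claim that $E_{-n}\cong\Ker D_n$.

A map $F_n=P_n^a\oplus P_n^b\to N$ of degree $-n$ amounts to functions
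$f_m\colon\Delta_n\to A^a$ and $g_m\colon\Delta_n\to A^b$ for
$0\le m\le r$. Its values on the $a$ copies of $[\alpha]$ in $P^a_n$
form the column $\sum_mf_m(\alpha)\omega_m$, and its values on the $b$
copies in $P^b_n$ form the column $\sum_mg_m(\alpha)\omega_m$. The
cocycle condition on $P^a_{n+1}$ is
\[
\sum_{j,m}\sigma_j(\alpha)f_m(\alpha-\eps_j)\,u_j\omega_m=0
\quad\text{for all }\alpha\in\Delta_{n+1}.
\]
It says exactly that $f_1=\dots=f_r=0$. Given this, the cocycle
condition on $P^b_{n+1}$ is
\[
\sum_{l=1}^rq_l^{\alpha-\eps_{i_l}}\Phi_lf_0(\alpha-\eps_{i_l})\,e_l\omega_0
+\sum_{j,m}\sigma_j(\alpha)g_m(\alpha-\eps_j)\,v_j\omega_m=0
\]
for all $\alpha\in\Delta_{n+1}$. We expand it in the basis of $N_1$.
The coefficients of the $v_j\omega_0$ give $g_0=0$. For $l\ge1$ the
coefficient of $e_l\omega_0$ gives
\[
\sigma_{i_l}(\alpha)g_l(\alpha-\eps_{i_l})
=q_l^{\alpha-\eps_{i_l}}\Phi_lf_0(\alpha-\eps_{i_l}),
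\]
which determines $g_l$ and puts no restriction on $f_0$. The only
remaining coefficient is that of $e_0\omega_0$. It equals
\[
\sum_{l=1}^r\sigma_{i_l}(\alpha)g_l(\alpha-\eps_{i_l})=(D_nf_0)(\alpha).
\]
This proves the claim.

Since $E_{-n}\cong E/E_{>-n}$ is a quotient of $E$ on which $R$ acts
through $A$, we get $\nu_R(E)\ge\nu_A(\Ker D_n)$. By \ref{resolutions}
and Lemma \ref{theta}, the module $L=M\oplus N\oplus U$ has all the
required properties.
\end{proof}

\section{Counterexamples over Gorenstein rings}
\label{sec-gor}

Let $k$ be any field. Set $c=1$ if $k$ has positive characteristic and
$c=3$ if it has characteristic zero. The next two theorems show that
the bounds in parts (1) and (2) of Corollary \ref{cor-pd}, and hence
the bound in Theorem \ref{positive}, cannot be raised.

\begin{theorem}
\label{gorenstein}
There is a complete Gorenstein local $k$-algebra $R$ of dimension three
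with the following property. For every function $h\colon\BN\to\BN$
there is a maximal Cohen-Macaulay $R$-module $M$ such that
$\cx_R(M)=\px_R(M)=c$ and
\[
\nu_R(\Ext^n_R(M,M))>h(n)\quad\text{for infinitely many } n.
\]
\end{theorem}

\begin{theorem}
\label{domain}
There is a complete Gorenstein local domain $R'$ of dimension four,
containing $k$, such that for every $h\colon\BN\to\BN$ some $R'$-module
$M$ satisfies $\cx_{R'}(M)=\px_{R'}(M)=c$ and
$\nu_{R'}(\Ext^n_{R'}(M,M))>h(n)$ for infinitely many $n$.
\end{theorem}

Taking $h(n)=n^n$ gives $\cx_R(M,M)=\infty$, so Question \ref{question}
has a negative answer. It also shows that the curvature of a pair,
defined in \cite{DGS1} as $\limsup_n\nu_R(\Ext^n_R(M,N))^{1/n}$, can be
infinite.

\begin{chunk}
\label{phi}
Let $A=k[[x,y,z,w]]/(xw-yz)$, a Gorenstein domain of dimension three.
For $m\in\BN$ define $\phi_m\in k[t]$ as follows. In positive
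characteristic set $\phi_m=(1+t)^m$. In characteristic zero set
$\phi_m=\sum_im_it^i$, where $m=\sum_im_i2^i$ is the binary expansion;
equivalently,
\[
\phi_0=0\qquad\text{and}\qquad\phi_{2j+\delta}=\delta+t\phi_j
\quad\text{for }\delta\in\{0,1\}.
\]
For $\lambda\in k[[t]]$ set
\[
Z_m(\lambda)=\{(\xi,\eta)\in A^2\mid
(\phi_m(x)-\lambda(x))\xi=(\phi_m(y)-\lambda(y))\eta\}.
\]
If $\phi_m-\lambda$ has finite order $e$, then it is a unit times
$t^e$. Lemma \ref{quadric} then gives $\nu_A(Z_m(\lambda))=e+1$.
\end{chunk}

We choose $\lambda$ in the manner of a Liouville number. Gignac
\cite{Gi} used a similar choice to obtain arbitrarily fast growth of
intersection multiplicities in dynamics. The special behavior of
$(1+t)^m$ in positive characteristic is familiar from Lech's work on
recurrence sequences \cite{Le}.

\begin{lemma}
\label{liouville}
For every $h\colon\BN\to\BN$ there is $\lambda\in k[[t]]$ such that
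$\nu_A(Z_m(\lambda))>h(m)$ for infinitely many $m$.
\end{lemma}

\begin{proof}
Given $m$ and $e$, there is $m'>m$ with $\phi_{m'}\equiv\phi_m$ modulo
$t^e$. Indeed, take $m'=m+p^e$ in characteristic $p>0$, and $m'=m+2^e$
in characteristic zero. So we can choose, alternately, integers
$m_1<m_2<\cdots$ and $e_1<e_2<\cdots$ with
\[
e_j\ge h(m_j)\qquad\text{and}\qquad
\phi_{m_{j+1}}\equiv\phi_{m_j}\pmod{t^{e_j}}.
\]
The limit $\lambda$ of the $\phi_{m_j}$ satisfies
$\ord(\phi_{m_j}-\lambda)\ge h(m_j)$ for all $j$. The $\phi_m$ are
distinct, so this order is infinite for at most one $j$. Now use
\ref{phi}.
\end{proof}

\begin{lemma}
\label{system}
For every $\lambda\in k[[t]]$ there is a difference operator $D$ in $c$
variables over $A$, of shape independent of $\lambda$, such that
$Z_m(\lambda)$ is a quotient of $\Ker D_n$ for all $m$. Here $n=m$ in
positive characteristic and $n=2m$ in characteristic zero.
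\end{lemma}

\begin{proof}
In positive characteristic $\Delta_n$ is a single point. Take
$(q_1,q_2,q_3)=(1+x,1+y,1)$ and
\[
\Phi_1=(1,\,0),\qquad\Phi_2=(0,\,-1),\qquad\Phi_3=(-\lambda(x),\,\lambda(y)).
\]
Then $\Ker D_m=Z_m(\lambda)$.

Assume that $k$ has characteristic zero, so that $2^e-1$ is a unit for
every integer $e\ne0$. We describe $D$ as a finite system of equations
in finitely many unknown functions $\Delta_n\to A$, each equation
giving one row of $D$. We use equations of two kinds.

(a) For an unknown $f$ and distinct $i,j\in\{1,2,3\}$, the equation
\[
(2^{\alpha_i}-1)(2^{\alpha_j}-1)\bigl(f(\alpha-\eps_i)-f(\alpha-\eps_j)\bigr)=0
\qquad(\alpha\in\Delta_{n+1})
\]
has, once expanded, the form in Definition \ref{operator}. It says that
$f(\alpha-\eps_i)=f(\alpha-\eps_j)$ whenever both arguments lie in
$\Delta_n$. Equivalently, $f$ depends only on the coordinate whose
index is neither $i$ nor $j$.

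(b) Let $E$ be an $A$-linear combination of unknowns, and let $\gamma$
be an affine function on $\BZ^3$ with integer coefficients. Introduce a
new unknown $\zeta$, used in no other equation, and impose
\[
E(\alpha)=(2^{\gamma(\alpha)}-1)\zeta(\alpha)\qquad(\alpha\in\Delta_n).
\]
Replacing $\alpha$ by $\alpha-\eps_1$, with $\alpha\in\Delta_{n+1}$,
puts this in the form of Definition \ref{operator}. It can be solved
for $\zeta$ if and only if $E$ vanishes at the points of $\Delta_n$
where $\gamma$ does.

Using these, we impose the following conditions on six unknowns
$\xi,f,g,\eta,f',g'$.
\begin{enumerate}[\rm\quad(1)]
\item $f$ and $f'$ depend only on $\alpha_1$, and $g$ and $g'$ only on
$\alpha_2$. Each of $\xi$ and $\eta$ satisfies both conditions, that
is, it is constant.
\item $f=g$ and $f'=g'$ where $\alpha_1=\alpha_2$.
\item $f=xg+\delta\xi$ and $f'=yg'+\delta\eta$ where
$\alpha_1=2\alpha_2+\delta$, for $\delta=0,1$.
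\item $f-\lambda(x)\xi=f'-\lambda(y)\eta$ where
$\alpha_1=\alpha_2+\alpha_3$.
\end{enumerate}
The series $\lambda$ enters only the matrices of the resulting operator
$D$. Forgetting the auxiliary unknowns maps $\Ker D_n$ onto the module
of solutions of (1)--(4).

Let $n=2m$, take a solution, and write $f(i)$ for the value of $f$
where $\alpha_1=i$. If $i=2j+\delta\le m$, then $(j,j,n-2j)$ and
$(i,j,n-i-j)$ lie in $\Delta_n$. So (2) and (3) give
\[
f(i)=xf(j)+\delta\xi.
\]
For $i=0$ this forces $f(0)=0$, and induction gives
$f(i)=\phi_i(x)\xi$ for $i\le m$. In the same way
$f'(i)=\phi_i(y)\eta$ for $i\le m$. Condition (4) at $(m,0,m)$ now says
that $(\xi,\eta)\in Z_m(\lambda)$.

Conversely, given $(\xi,\eta)\in Z_m(\lambda)$, set
\[
f=\phi_{\alpha_1}(x)\xi,\quad g=\phi_{\alpha_2}(x)\xi,\quad
f'=\phi_{\alpha_1}(y)\eta,\quad g'=\phi_{\alpha_2}(y)\eta.
\]
These satisfy (1)--(3). They satisfy (4) as well, since it is imposed
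only where $\alpha_1=m$. Hence $\Ker D_{2m}$ maps onto $Z_m(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gorenstein}]
Let $R$ be the ring that Theorem \ref{realization} associates to the
shape in Lemma \ref{system}. It is finite and free over $A$, hence
complete of dimension three. Given $h$, choose $\lambda$ by applying
Lemma \ref{liouville} to the function $m\mapsto\max\{h(m),h(2m)\}$. Let
$D$ be the operator of Lemma \ref{system}, and let $M$ be the module
that Theorem \ref{realization} provides for $D$. For infinitely many
$m$, with $n=m$ or $n=2m$ as in Lemma \ref{system}, we have
\[
\nu_R(\Ext^n_R(M,M))\ge\nu_A(\Ker D_n)\ge\nu_A(Z_m(\lambda))>h(n).
\qedhere
\]
\end{proof}

To pass to a domain we deform the trivial extensions in \ref{ring}.
Note that if $s$ is a non-zero non-unit of a noetherian domain, then
the fraction field has a discrete valuation that is positive on $s$. To
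see this, localize at a minimal prime of $s$ and apply the
Krull-Akizuki theorem.

\begin{lemma}
\label{deform}
Let $T$ be a noetherian domain, $s\in T$ a non-zero non-unit, and $L$ a
torsion-free $T$-module. Then $T\oplus L$ has a structure of
$T$-algebra that is a domain and that agrees modulo $s^2$ with
$T\ltimes L$.
\end{lemma}

\begin{proof}
An Eisenstein polynomial gives an extension $\Omega$ of degree
$1+\rank L$ of the fraction field of $T$. Embed $T\oplus L$ in $\Omega$
by a $T$-linear map sending $(1,0)$ to $1$. The image spans $\Omega$,
so some non-zero $f\in T$ satisfies $fL\cdot L\subseteq T+L$. The
module $L_1=s^2fL$ is isomorphic to $L$, and
\[
L_1\cdot L_1\subseteq s^4f(T+L)\subseteq s^2(T+L_1).
\]
Thus $T\oplus L_1$ is a subring of $\Omega$ with the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}]
Let $R$ be the ring of Theorem \ref{gorenstein}, with the notation of
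\ref{ring}. The ring $B$ arises from $A$ by $2c$ successive trivial
extensions by free modules of rank one. So Lemma \ref{deform} gives a
domain $\tilde B$, finite and free over $\tilde A=A[[s]]$, with
$\tilde B/s^2\tilde B\cong B[s]/(s^2)$.

Let $L$ be the kernel of $\tilde B^{r+1}\to G\to K$. Lemma
\ref{splitting} gives $L/sL\cong K\oplus K'$. This is free over $A$,
and $s$ is regular on $L$, so $L$ is free over $\tilde A$. By Lemma
\ref{deform} there is a domain $\tilde S=\tilde B\oplus L$ with
$\tilde S/s\tilde S\cong S$. The $\tilde S$-module
$\Hom_{\tilde A}(\tilde S,\tilde A)$ is torsion-free, being free over
$\tilde A$, and it reduces to $\Hom_A(S,A)$ modulo $s$. One more
application of Lemma \ref{deform} gives a domain $\tilde R$, finite and
free over $\tilde A$, with $\tilde R/s\tilde R\cong R$.

Take a discrete valuation on the fraction field of $\tilde R$ that is
positive on $s$, and an integer $e\ge2$ prime to the value of $s$. Then
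$X^e-s$ is irreducible over that field, so $R'=\tilde R[X]/(X^e-s)$ is
a domain. It is finite over $\tilde A$, and
\[
R'/X^2R'\cong R[X]/(X^2).
\]
In particular $R'/XR'\cong R$, so $R'$ is a complete Gorenstein local
ring of dimension four. Regard the module $M$ of Theorem
\ref{gorenstein} as an $R'$-module. Lemma \ref{splitting}, applied to
the pairs $(M,k)$, $(k,M)$ and $(M,M)$, gives the assertions.
\end{proof}

\section{Modules with constant Betti numbers}
\label{sec-constant}

The examples above use a specially chosen power series, and their lower
bounds hold along a subsequence. The next example needs no power
series, gives a bound in every degree, and has complexity one in every
characteristic.

\begin{theorem}
\label{constant}
For every field $k$ there are a three-dimensional Cohen-Macaulay local
ring $R$, essentially of finite type over $k$, and maximal
Cohen-Macaulay $R$-modules $M$ and $N$ such that
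\[
\beta_n(M)=2\quad\text{and}\quad\nu_R(\Ext^n_R(M,N))>2^n
\quad\text{for all } n\ge0.
\]
\end{theorem}

We shall arrange that taking a syzygy squares the coefficients of a
presentation matrix. The first step is to build an artinian ring whose
maximal ideal has cube zero.

\begin{chunk}
\label{quadrics}
Let $H$ be the space of matrices $(\gamma_{st})_{0\le s,t\le4}$ over
$k$ that satisfy
\begin{equation*}
\tag{$*$}
\gamma_{01}=\gamma_{20},\qquad\gamma_{02}=\gamma_{21},\qquad
\gamma_{03}=\gamma_{40},\qquad\gamma_{04}=\gamma_{43}.
\end{equation*}
For $m\in\BZ/3$ and $0\le s\le4$ let $X_{m,s}$ be a $2\times2$ matrix
of indeterminates. Let $U_m$ be the $k$-span of the entries of
$X_{m,0},\dots,X_{m,4}$, and let $U=\bigoplus_mU_m$, of dimension $60$.
Let $J_m\subseteq U_m\otimes U_{m+1}\subseteq\Sym^2U$ be spanned by the
entries of the matrices
\[
\sum_{s,t}\gamma_{st}X_{m,s}X_{m+1,t}\qquad(\gamma\in H).
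\]
Set $W=\Sym^2U/(J_0+J_1+J_2)$.
\end{chunk}

\begin{lemma}
\label{syzygies}
The kernel of the map $X_{m,0}\colon U^{\oplus2}\to W^{\oplus2}$ is
spanned by the two columns of $X_{m+1,0}$.
\end{lemma}

\begin{proof}
The columns lie in the kernel, because $\gamma_{00}$ does not occur in
$(*)$. For the converse, note that an element of $J_m$ has the form
\begin{equation*}
\tag{$**$}
\sum_{i,j,l\in\{1,2\}}\ \sum_{s,t}\gamma^{il}_{st}\,
(X_{m,s})_{ij}\,(X_{m+1,t})_{jl}
\qquad\text{with }\gamma^{il}\in H,
\end{equation*}
and the monomials in this sum are distinct. The space $W$ inherits the
$\BZ^3$-grading defined by the $U_m$. So it suffices to consider a
vector $\zeta$ in the kernel with both entries in $U_m$, in $U_{m-1}$,
or in $U_{m+1}$.

In the first case $X_{m,0}\zeta=0$ holds in the polynomial ring, so
$\zeta=0$. In the other two cases consider the quadric
$\pi=(X_{m,0})_{11}\zeta_1+(X_{m,0})_{12}\zeta_2$.

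In the second case $\pi\in J_{m-1}$, and $\pi$ involves no variable
from the second row of any $X_{m,t}$. Write $\pi$ as in $(**)$, with
$m-1$ in place of $m$. The terms with $j=2$ show that all $\gamma^{il}$
vanish. Thus $\pi=0$ in $U_{m-1}\otimes U_m$, and $\zeta=0$.

In the third case $\pi\in J_m$, and in $(**)$ we have
$\gamma^{il}_{st}=0$ unless $i=1$ and $s=0$. By $(*)$ we then also have
$\gamma^{1l}_{0t}=0$ for $t\ne0$. Hence
$\zeta_j=\sum_l\gamma^{1l}_{00}(X_{m+1,0})_{jl}$, as required.
\end{proof}

\begin{lemma}
\label{short}
There is a commutative graded $k$-algebra $Q=k\oplus V\oplus W$ of
finite dimension, with $U\subseteq V$ and with multiplication extending
the natural map $U\times U\to W$, over which the complex
\[
\cdots\to Q^2\xrightarrow{X_{m+1,0}}Q^2\xrightarrow{X_{m,0}}Q^2\to\cdots
\]
is exact.
\end{lemma}

\begin{proof}
By Lemma \ref{syzygies}, the subspace $X_{m,0}U^{\oplus2}$ of
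$W^{\oplus2}$ has dimension $118$. Let $U'$ be a vector space of
dimension $\dim_kW-59$. For each $m$ choose an isomorphism $\psi_m$
from $(U')^{\oplus2}$ onto a complement of that subspace, and view
$\psi_m$ as a $2\times2$ matrix of linear maps $U'\to W$.

Set $V=U\oplus U'$. Let $(X_{m,0})_{ij}$ multiply $U'$ by the map
$(\psi_m)_{ij}$. Let the remaining indeterminates, and $U'$ itself,
multiply $U'$ to zero. This defines a commutative graded multiplication
on $Q$, which is associative because $Q_3=0$.

The map $X_{m,0}$ is injective on $k^{\oplus2}$ and zero on
$W^{\oplus2}$. By construction it maps $V^{\oplus2}$ onto
$W^{\oplus2}$, with kernel $X_{m+1,0}k^{\oplus2}$. This proves
exactness in each of the three degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Let $A$ be the localization of $k[x,y,z,w]/(xw-yz)$ at $(x,y,z,w)$, and
set $R=A\otimes_kQ$, graded with $A$ in degree zero. This ring is local
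and finite free over $A$, hence Cohen-Macaulay of dimension three. For
$n\ge1$ set
\[
(a_{n,0},\dots,a_{n,4})=(1,\ x^{2^{n-1}},\ x^{2^n},\ y^{2^{n-1}},\ y^{2^n})
\quad\text{and}\quad d_n=\sum_{s=0}^4a_{n,s}X_{n,s},
\]
where the first index of $X$ is read modulo $3$. The products
$\gamma_{st}=a_{n,s}a_{n+1,t}$ satisfy $(*)$, so they form an element
of $A\otimes_kH$. Therefore $d_nd_{n+1}=0$, and we have a complex
\[
F\colon\quad\cdots\to R^2\xrightarrow{d_2}R^2\xrightarrow{d_1}R^2\to0.
\]
Modulo the maximal ideal of $A$ the map $d_n$ becomes $X_{n,0}$. By
Lemma \ref{short}, the complex $F\otimes_Ak$ has homology only in
degree zero. As a complex of finite free $A$-modules, $F$ is the direct
sum of a minimal complex and a contractible one, and the minimal
summand must then be concentrated in degree zero. Hence $F$ resolves
$M=\HH_0(F)$, and $M$ is free over $A$. The entries of the $d_n$ lie in
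$R_1$, so $F$ is minimal over $R$ and $\beta_n(M)=2$.

Let $N$ be the graded module with $N_0=A^2$, $N_1=A$ and no other
components, on which
\[
(X_{m,1})_{11}\cdot(\xi,\eta)=\xi\qquad\text{and}\qquad
(X_{m,3})_{11}\cdot(\xi,\eta)=-\eta\qquad(m\in\BZ/3),
\]
while the other indeterminates, $U'$ and $W$ act as zero. It is free
over $A$. Place the generators of $F_n$ in degree $n$. As in the proof
of Theorem \ref{realization}, the component of degree $-n$ of
$\Ext^n_R(M,N)$ is a quotient of that module. It equals the kernel of
the map $N_0^{\oplus2}\to N_1^{\oplus2}$ induced by $d_{n+1}$, which is
\[
\{(\xi,\eta)\in A^2\mid x^{2^n}\xi=y^{2^n}\eta\}\oplus A^2.
\]
By Lemma \ref{quadric} this needs $2^n+3$ generators.
\end{proof}

\begin{remark}
Two finer points are not decided here. The first is whether the
inequality can fail for a module of complexity one or two over a
three-dimensional Gorenstein ring containing the rational numbers. The
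second is whether the bound for normal rings in Corollary
\ref{cor-pd}(3) is optimal.
\end{remark}

\end{document}
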